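\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\e}{\mathrm{e}}

\begin{document}

\title[A miscibility gap for lattice polymer solutions]{A miscibility gap for the Flory--Huggins\\ lattice model of polymer solutions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{quote}
We study self-avoiding and mutually avoiding chains of a fixed length $N$ with nearest-neighbour attraction, in dimension $d\geq2$. We prove that at low temperature there is a first-order transition between a dilute solution and a melt. The result holds for all odd $N$ on the hypercubic lattice and for all $N$ on the triangular and face-centred cubic lattices, with arbitrary chain stiffness. No expansion, mixing property or reflection positivity is used for the melt. Instead, we show that a wall can be inserted into a melt at a cost much smaller than the surface tension. Our temperature threshold depends on $N$.
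\end{quote}

\bigskip\noindent
{\it MSC 2020.} Primary 82B26; Secondary 82B20, 82B41, 82D60.

\medskip\noindent
{\it Keywords and phrases.} Polymer solution, first-order phase transition, Peierls estimate, Shearer's inequality.

\section{Introduction and main results}

\noindent Flory \cite{F} and Huggins \cite{H} described a polymer solution by placing chains on a lattice and regarding the remaining sites as solvent. Their mean-field treatment predicts that in a poor solvent the system separates into a dilute and a concentrated phase. The range of concentrations between the two is called the \emph{miscibility gap}.

Our aim is to prove that the lattice model itself has such a gap. For chains of one site, the model is the Ising lattice gas and the answer is classical \cite{P,LY}. Longer chains have no particle--hole symmetry, and their close packings are numerous and poorly understood. We are not aware of an earlier proof for flexible chains of any fixed length $N\geq3$.

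\subsection{The model}

\noindent Let $d\geq2$ and $N\geq2$. We consider two graphs on $\Z^d$. In the \emph{hypercubic lattice}, neighbours differ by $\pm e_i$. In the lattice $A_d$, they differ by $\pm e_i$ or by $e_i-e_j$ with $i\neq j$. Thus $A_2$ is the triangular lattice and $A_3$ is the face-centred cubic lattice. We write $\Delta$ for the degree, and $\partial X$ for the set of edges with exactly one end in $X$. We always make the following assumption.

\medskip
\noindent\textbf{Assumption (G).} {\it The length $N$ is odd, or the graph is $A_d$.}
\medskip

A \emph{chain} is a path of the graph with $N$ distinct sites. Each chain $\gamma$ has a weight $u(\gamma)\in(0,\infty)$, invariant under translations. Flexible chains correspond to $u\equiv1$, and other choices of $u$ describe, for instance, bending stiffness. For finite $\Lambda\subset\Z^d$, let $\Omega_\Lambda$ be the set of collections $\omega$ of site-disjoint chains in $\Lambda$, and let $A(\omega)$ be the set of covered sites. We introduce the \emph{defect sets}
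\[
D^-_\Lambda(\omega):=A(\omega),\qquad D^+_\Lambda(\omega):=\Lambda\setminus A(\omega).
\]
For $J>0$, $h\in\R$ and $\sigma\in\{+,-\}$, put
\begin{equation}\label{eq:W}
W^\sigma_\Lambda(\omega):=\e^{h|A(\omega)|-J|\partial D^\sigma_\Lambda(\omega)|}\prod_{\gamma\in\omega}u(\gamma),
\qquad Z^\sigma(\Lambda):=\sum_{\omega\in\Omega_\Lambda}W^\sigma_\Lambda(\omega).
\end{equation}
The corresponding probability measure and expectation are $\P^\sigma_\Lambda$ and $\E^\sigma_\Lambda$. The sign $-$ means that $\Lambda$ is surrounded by solvent, and the sign $+$ that it is surrounded by polymer. The number of edges inside $A$ is $\frac12(\Delta|A|-|\partial A|)$. Hence \eqref{eq:W} describes an attraction of $2J$ between neighbouring monomers, in units of the temperature, and Flory's parameter is $\chi=\Delta J$.

Since $\partial(D\cup D')\subset\partial D\cup\partial D'$, we have
\begin{equation}\label{eq:super}
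Z^\sigma(\Lambda\cup\Lambda')\geq Z^\sigma(\Lambda)Z^\sigma(\Lambda')\qquad\text{if }\Lambda\cap\Lambda'=\emptyset.
\end{equation}
Therefore the pressure
\[
p(J,h):=\lim_{|Q|\to\infty}\frac1{|Q|}\log Z^\sigma(Q)
\]
exists along cubes $Q$. It is convex in $h$. It does not depend on $\sigma$, because $|\log Z^+(Q)-\log Z^-(Q)|\leq J|\partial Q|$. Its derivative in $h$ is the volume fraction of polymer.

\subsection{Cells and boundary layers}

\noindent Let $L$ be a multiple of $N$. A \emph{cell} is a set $Lx+\{0,\dots,L-1\}^d$ with $x\in\Z^d$. Two cells are \emph{adjacent} if their $\ell^\infty$-distance is one. Connectedness of unions of cells always refers to this relation. A finite union of cells is called \emph{regular}. A regular set is called \emph{simple} if its complement is connected.

For a union of cells $Y$, let $Y^\partial$ be the union of the cells of $Y$ that are adjacent to a cell outside $Y$. We measure the surface area of $Y$ by
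\[
s(Y):=|Y^\partial|/L.
\]
For $\omega\in\Omega_\Lambda$, let $e^\sigma_Y(\omega)$ be the number of edges of $\partial D^\sigma_\Lambda(\omega)$ with both ends in $Y$. The \emph{state} $\omega_x$ of a site $x$ is the chain covering $x$, translated by $-x$, or the symbol $\emptyset$ if there is none. The number $q$ of possible states is finite.

The letters $C,c$ denote positive constants that depend only on the graph, $N$ and $u$. They may change from line to line.

\subsection{Our results}

\noindent Our main result is the existence of the miscibility gap.

\begin{theorem}[First-order transition]\label{thm:main}
For every $\theta\in(0,\frac12)$ there is a $J_0$ with the following property. For every $J\geq J_0$ there is an $h_{\rm c}\in\R$ such that
\[
\frac{\partial p}{\partial h}(J,h_{\rm c}-)\leq\theta\qquad\text{and}\qquad\frac{\partial p}{\partial h}(J,h_{\rm c}+)\geq1-\theta.
\]
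In particular, the free energy $\phi\mapsto\sup_h(h\phi-p(J,h))$ is affine on $[\theta,1-\theta]$.
\end{theorem}

The next theorem contains the combinatorial input. It says that one can modify a configuration near a surface so that no chain crosses it. If there are few defects nearby, this costs little energy per unit area.

\begin{theorem}[Insertion of a wall]\label{thm:wall}
For every $\eta>0$ there is an $L=L(\eta)$ with the following property. Let $\Lambda$ be regular, let $Y$ be a union of cells with $Y^\partial$ finite, and let $\sigma\in\{+,-\}$. Then there is a map $\Phi^\sigma_Y\colon\Omega_\Lambda\to\Omega_{\Lambda\cap Y}$ that does not change the states in $(\Lambda\cap Y)\setminus Y^\partial$ and satisfies
\begin{equation}\label{eq:wall}
\bigl|\partial D^\sigma_{\Lambda\cap Y}(\Phi^\sigma_Y\omega)\bigr|\leq e^\sigma_Y(\omega)+\frac CL\bigl|D^\sigma_\Lambda(\omega)\cap Y^\partial\bigr|+\eta\,s(Y).
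\end{equation}
\end{theorem}

Given $\eta$ and $L=L(\eta)$, we call a regular set $\Lambda$ \emph{clean} if
\[
\E^\sigma_\Lambda|D^\sigma_\Lambda\cap B|\leq2\eta L^d\qquad\text{for both signs $\sigma$ and every cell $B$}.
\]
We deduce Theorem~\ref{thm:main} from the following finite-volume statement.

\begin{theorem}[Coexistence]\label{thm:coex}
Let $\eta>0$ be sufficiently small, $L=L(\eta)$ and $J\geq L/\eta$. Then there is an $h_{\rm c}$ such that, at $h=h_{\rm c}$, every simple set $\Lambda$ is clean and satisfies
\[
\bigl|\log Z^+(\Lambda)-\log Z^-(\Lambda)\bigr|\leq C\eta J\,s(\Lambda).
\]
\end{theorem}

We prove Theorem~\ref{thm:wall} in Section~\ref{sec:wall}, and the other two theorems in Section~\ref{sec:coex}.

\subsection{Discussion}

\noindent For dimers, Heilmann and Lieb proved that there is no transition without attraction \cite{HL72}. They later used reflection positivity to obtain ordered phases for orientation-dependent attractions \cite{HL79}. The attractive monomer--dimer model on the complete graph was solved in \cite{ACM}. For larger rigid molecules, nematic order \cite{DG} and crystalline order \cite{JL} are known. These works do not treat a melt of longer flexible chains.

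The usual route to a first-order transition without symmetry is Pirogov--Sinai theory \cite{PS,Z,BI}. Its extension to degenerate ground states \cite{BKL} requires good control of correlations within each phase. This is the obstacle here. All tilings of the lattice by chains are ground states, so lowering the temperature gives no small parameter for the melt. The other standard route \cite{KS} needs reflection positivity, and we know of no such property for $N\geq3$.

From \cite{Z,BI} we take the idea of proving the Peierls estimate by induction on the volume, while tuning $h$. In those papers the boundary terms of the partition functions are controlled by a cluster expansion. We control them using Theorem~\ref{thm:wall} and Shearer's entropy inequality \cite{CGFS}, which need only a bound on the mean density of defects. As a result, we never have to decide whether the melt is a liquid, a liquid crystal or a crystal.

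Our result falls short of the full prediction in two respects. First, Flory--Huggins theory predicts that for flexible chains the threshold in $J$ stays bounded as $N\to\infty$. Our $J_0$ grows with $N$, and we do not prove this uniformity. Second, we do not cover even $N$ on the hypercubic lattice. There each chain covers equally many even and odd sites, and this conservation law invalidates Lemma~\ref{lem:level} below.

\section{Proof of Theorem~\ref{thm:wall}}\label{sec:wall}

\noindent We cut the chains along a surface inside $Y^\partial$. In the dilute phase the cut chains are discarded. In the melt we complete their fragments to full chains, and then fill the ragged region that remains.

\subsection{Preparations}

Fix a positive integer $m$ and put $T:=3Nm$. Consider $k\leq m$ consecutive parallel columns of $T$ sites in a coordinate plane. Write $(i,t)$ for the site at height $t\in\{1,\dots,T\}$ in column $i$.

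\begin{lemma}\label{lem:level}
Let $0\leq a_1,\dots,a_k<N$. The set $\{(i,t)\colon a_i<t\leq T\}$ contains disjoint chains that cover all but at most $N-1$ of its sites.
\end{lemma}

\begin{proof}
We treat the pairs of columns $i,i+1$ for $i=1,\dots,k-1$ in turn. Suppose that they are currently filled up to heights $a$ and $b$, and put $M:=\max\{a,b\}$. If $N$ is odd or $a+b$ is even, set $\delta:=0$. Otherwise the graph is $A_d$, and we choose $\delta\in\{-1,1\}$ so that $(i,t)$ and $(i+1,t+\delta)$ are neighbours. In either case there is a $t\in[M+2,M+N+1]$ with
\[
2t+\delta\equiv a+b\pmod N.
\]
Take the path that runs from $(i,a+1)$ up to $(i,t)$, crosses to $(i+1,t+\delta)$, and runs down to $(i+1,b+1)$. Its number of sites is a multiple of $N$, so it splits into chains.

Next choose $a'\in(t,t+N]$ and $b'\in(t+\delta,t+\delta+N]$ such that
\[
a'\equiv0\quad\text{and}\quad(a'-t)+(b'-t-\delta)\equiv0\pmod N.
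\]
The path that runs from $(i,a')$ down to $(i,t+1)$, crosses to $(i+1,t+\delta+1)$, and runs up to $(i+1,b')$ also splits into chains. The two columns are now filled up to heights $a',b'\leq M+3N$, and $N$ divides $a'$.

At the end all heights are at most $N+3N(m-1)\leq T$, and all but possibly the last are multiples of $N$. We fill up with straight chains. This leaves fewer than $N$ sites uncovered, all in the last column.
\end{proof}

Let $L\geq12T$ be a multiple of $12N$. Fix $\omega\in\Omega_\Lambda$ and write $D:=D^\sigma_\Lambda(\omega)$. Using $\ell^\infty$-distances, define
\[
Y_t:=\{x\colon\operatorname{dist}(x,Y^{\rm c})>t\},\qquad P_t:=\{x\colon\operatorname{dist}(x,Y^{\rm c})=t+1\}.
\]
For $0\leq t<L$ the sets $P_t$ are disjoint subsets of $Y^\partial$. Hence we can pick a multiple $t$ of $N$ in $[L/4,L/3]$ such that
\begin{equation}\label{eq:t}
|D\cap P_t|\leq\frac{12N}L|D\cap Y^\partial|.
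\end{equation}
Every edge leaving $Y_t$ starts in $P_t$. Therefore
\begin{equation}\label{eq:trunc}
|\partial(D\cap Y_t)|\leq e^\sigma_Y(\omega)+\Delta|D\cap P_t|.
\end{equation}

In both cases below we keep the chains contained in $Y_t$, and we delete those that do not meet $Y_t$. The others are called \emph{crossing}. Since $t+N\leq L$, each chain that meets $Y\setminus Y^\partial$ is kept. Note that changing a set at one site changes the size of its edge boundary by at most $\Delta$.

\subsection{Case 1: $\sigma=-$}

Delete all crossing chains. Each of them has a site in $D\cap P_t$. Thus the new defect set differs from $D\cap Y_t$ in at most $N|D\cap P_t|$ sites. Now \eqref{eq:wall} follows from \eqref{eq:t} and \eqref{eq:trunc}.

\subsection{Case 2: $\sigma=+$}

Divide each cell into $3^d$ \emph{bricks} by splitting each side into consecutive intervals of lengths $t$, $L-2t$ and $t$. These lengths are multiples of $N$ and are at least $L/4$. Whether $x\in Y_t$ depends only on which cells meet $x+[-t,t]^d$. It follows that $Y_t$ is a union of bricks. It also follows that, if two bricks $B\subset Y_t$ and $B'\not\subset Y_t$ share a face, then they lie in the same cell, and this cell belongs to $Y^\partial$.

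For each such pair in $\Lambda$ we define a \emph{prism} $\Pi\subset B'$. It consists of the $T$ layers of $B'$ next to $B$, with the $T$ outermost layers of $B'$ removed on each side in all transversal directions. Let $\Pi^*\subset B$ be its mirror image in the common face. The prisms are disjoint, and they are unions of cubes of the grid of mesh $N$.

Call a crossing chain \emph{tame} if it lies in $\Pi\cup\Pi^*$ for some prism $\Pi$. Every crossing chain has an edge from a site $x\in Y_t$ to a site outside $Y_t$, and $x$ lies in an outermost layer of its brick. The chain is tame unless $x$ also lies in the $T+N$ outermost layers in a second coordinate direction. So at most $CTL^{d-2}$ chains per cell of $Y^\partial$ are crossing and not tame. We delete these chains.

For a tame chain, keep its maximal subpaths in $\Pi^*$. Each of them has an end in the layer of $\Pi^*$ that touches $\Pi$. Prolong it from one such end straight into $\Pi$ until it has $N$ sites. Different subpaths use different columns of $\Pi$, so each column is now filled to a height less than $N$.

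The sides of the cross-section of $\Pi$ have length at least $L/4-2T\geq m$. We split each row of columns into groups of $m$ consecutive columns and at most one smaller group, and apply Lemma~\ref{lem:level} to each group. There are at most $Cs(Y)/m$ groups in all. The part of $(\Lambda\cap Y)\setminus Y_t$ outside the prisms is a union of cubes of side $N$, and we tile it with straight chains.

This defines $\Phi^+_Y\omega\in\Omega_{\Lambda\cap Y}$. All new chains lie in $Y^\partial$. The new defect set consists of $D\cap Y_t$ and at most $C(T/L+1/m)s(Y)$ further sites. Choose first $m$ and then $L$ so large that $\Delta C(T/L+1/m)\leq\eta$. Then \eqref{eq:t} and \eqref{eq:trunc} give \eqref{eq:wall}. \qed

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:coex}}\label{sec:coex}

\noindent Throughout this section, $\eta\in(0,\frac14]$, $L=L(\eta)$, $J\geq L/\eta$ and
\[
\kappa:=\eta J\geq L.
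\]
Put $a_*:=N^{-1}\max_\gamma|\log u(\gamma)|$ and $h_0:=4(a_*+\log q+1)$. We only consider $h\in[-h_0,h_0]$. We can write
\begin{equation}\label{eq:phi}
\log W^\sigma_\Lambda(\omega)=\sum_{x\in\Lambda}\varphi(\omega_x)-J|\partial D^\sigma_\Lambda(\omega)|,
\end{equation}
where $\varphi(\emptyset)=0$ and $\varphi(\gamma)=h+N^{-1}\log u(\gamma)$. In particular $|\varphi|\leq C$. Errors of size $C|Y^\partial|$ are at most $C\kappa s(Y)$, a fact we use repeatedly. We stress that the constants do not depend on $\eta$, $L$, $J$ or $h$.

For $k\geq0$, let
\[
Q_k:=\{0,\dots,2^kL-1\}^d,\qquad f^\sigma_k:=\frac{\log Z^\sigma(Q_k)}{|Q_k|},\qquad g_k:=2^kL(f_k^+-f_k^-).
\]
We will use three known facts.
\begin{itemize}
\item[(S)] \emph{Shearer's inequality} \cite{CGFS}. Let $\xi$ be a random vector with finitely many values, indexed by a finite set $Q$. If subsets $X_i\subset Q$ cover each index $r$ times, then $\sum_iH(\xi|_{X_i})\geq rH(\xi)$. Here $H$ is the Shannon entropy.
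\item[(I)] \emph{Isoperimetry} \cite{BL}. If $X$ is a subset of a discrete cube $Q$, then at least $c\min\{|X|,|Q\setminus X|\}^{1-1/d}$ hypercubic edges join $X$ to $Q\setminus X$. We apply this both to sites and to cells.
\item[(B)] \emph{Connectedness of boundaries} \cite{Ti}. If $G$ is a connected union of cells, finite or with finite complement, and $V$ is a component of $G^{\rm c}$, then $V^\partial$ is connected. This holds because the cycle space of the adjacency graph of cells is generated by triangles.
\end{itemize}

\subsection{Surface-order estimates}

\begin{lemma}\label{lem:cut}
Let $\Lambda$ be clean, and let $Y_1,\dots,Y_r$ be disjoint non-empty regular sets that cover $\Lambda$. Then
\[
\log Z^\sigma(\Lambda)\leq\sum_i\log Z^\sigma(\Lambda\cap Y_i)+C\kappa\sum_is(Y_i).
\]
\end{lemma}

\begin{proof}
By Markov's inequality, the event $\sum_i|D^\sigma_\Lambda\cap Y_i^\partial|\leq4\eta\sum_i|Y_i^\partial|$ has probability at least $\frac12$. Moreover, $\sum_ie^\sigma_{Y_i}\leq|\partial D^\sigma_\Lambda|$. On this event, \eqref{eq:wall} and \eqref{eq:phi} therefore give
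\[
W^\sigma_\Lambda(\omega)\leq\e^{C\kappa\sum_is(Y_i)}\prod_iW^\sigma_{\Lambda\cap Y_i}(\Phi^\sigma_{Y_i}\omega).
\]
The tuple $(\Phi^\sigma_{Y_i}\omega)_i$ determines the states of $\omega$ outside $\bigcup_iY_i^\partial$. So it has at most $q^{\sum_i|Y_i^\partial|}$ preimages. Summing over $\omega$ proves the claim.
\end{proof}

Split $Q_{k+1}$ into $2^d$ translates of $Q_k$. If $Q_{k+1}$ is clean, then \eqref{eq:super} and Lemma~\ref{lem:cut} give $0\leq f^\sigma_{k+1}-f^\sigma_k\leq C\kappa/(2^kL)$. Hence there is a constant $K>0$, fixed from now on, such that
\begin{equation}\label{eq:double}
|g_{k+1}-2g_k|\leq K\kappa\qquad\text{whenever $Q_{k+1}$ is clean.}
\end{equation}

The next lemma applies to sets of any size and shape.

\begin{lemma}\label{lem:lower}
Let $Q_k$ be clean. Then, for every regular set $X$,
\begin{equation}\label{eq:lower}
\log Z^\sigma(X)\geq f_k^\sigma|X|-C\kappa s(X).
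\end{equation}
If moreover $X\subset Q$, where $Q$ is a translate of $Q_k$ by an element of $L\Z^d$, then
\begin{equation}\label{eq:upper}
\log Z^\sigma(X)\leq f_k^\sigma|X|+C\kappa s(Q\setminus X).
\end{equation}
\end{lemma}

\begin{proof}
Put $G:=Q_k\cap L\Z^d$ and $r:=|X|/L^d$. Tile $\Z^d$ with translates of $Q_k$, and let $\Lambda$ be a finite union of tiles that contains $X+v$ for all $v\in G$. Form $\omega\in\Omega_\Lambda$ by placing in each tile an independent copy of a configuration $\xi$ with law $\P^\sigma_{Q_k}$.

For $v\in G$ let $\omega^v:=\Phi^\sigma_{X+v}\omega$. By translation invariance and Jensen's inequality,
\[
\log Z^\sigma(X)\geq H(\omega^v)+\E\log W^\sigma_{X+v}(\omega^v).
\]
We have $H(\omega^v)\geq H(\omega|_{X+v})-|X^\partial|\log q$. Every cell contains on average at most $2\eta L^d$ defects of $\omega$. Thus \eqref{eq:wall} and \eqref{eq:phi} yield
\begin{equation}\label{eq:v}
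\log Z^\sigma(X)\geq H(\omega|_{X+v})+\E\sum_{x\in X+v}\varphi(\omega_x)-J\,\E e^\sigma_{X+v}(\omega)-C\kappa s(X).
\end{equation}

We sum this over $v\in G$. The sets $(X+w)\cap Q_k$ with $w\in L\Z^d$ cover every site of $Q_k$ exactly $r$ times. By independence of the tiles and (S),
\[
\sum_{v\in G}H(\omega|_{X+v})=\sum_{w\in L\Z^d}H\bigl(\xi|_{(X+w)\cap Q_k}\bigr)\geq rH(\xi).
\]
The second terms in \eqref{eq:v} sum to $r\,\E\sum_{x\in Q_k}\varphi(\xi_x)$. For the third terms, note that $\partial D^\sigma_\Lambda(\omega)$ is contained in the union of the boundaries of the defect sets of the tiles. Also, a given edge has both ends in $X+w$ for at most $r$ values of $w$. Hence $\sum_v\E e^\sigma_{X+v}(\omega)\leq r\,\E|\partial D^\sigma_{Q_k}(\xi)|$.

Altogether, the first three terms in \eqref{eq:v} sum to at least
\[
r\bigl(H(\xi)+\E\log W^\sigma_{Q_k}(\xi)\bigr)=r\log Z^\sigma(Q_k).
\]
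Dividing by $|G|=|Q_k|/L^d$ gives \eqref{eq:lower}. For \eqref{eq:upper}, use $Z^\sigma(X)Z^\sigma(Q\setminus X)\leq Z^\sigma(Q)$ and apply \eqref{eq:lower} to $Q\setminus X$.
\end{proof}

\begin{prop}\label{prop:compare}
Let $V$ be regular with $|Q_k|\leq|V|<|Q_{k+1}|$. Suppose that $V,Q_0,\dots,Q_k$ are clean, and that $|g_j|\leq K\kappa$ for $0\leq j\leq k$. Then
\[
\bigl|\log Z^+(V)-\log Z^-(V)\bigr|\leq C\kappa s(V).
\]
\end{prop}

\begin{proof}
We first cover $V$ by cubes of controlled total area, as in the boxing inequality \cite{G}. A \emph{dyadic cube of level $j$} is a set $Q_j+2^jLx$ with $x\in\Z^d$. Consider the dyadic cubes $Q$ of level at most $k$ with $|V\cap Q|>2^{-d-1}|Q|$, and let $\mathcal Q$ be the family of maximal ones. These cubes are disjoint and cover $V$.

If $Q\in\mathcal Q$ has level $j<k$, maximality gives $|V\cap Q|\leq\frac12|Q|$. By (I), $Q$ then contains at least $c2^{j(d-1)}$ cells of $V^\partial$, so $s(Q)\leq C|V^\partial\cap Q|/L$. At most $2^{2d+1}$ cubes of $\mathcal Q$ have level $k$. For each of these, (I) gives $s(Q)\leq C|V|^{1-1/d}\leq Cs(V)$. Thus $\sum_{Q\in\mathcal Q}s(Q)\leq Cs(V)$.

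Each cell of $(V\cap Q)^\partial$ or $(Q\setminus V)^\partial$ lies in $Q^\partial$, lies in $V^\partial$, or is adjacent to a cell of $V^\partial$. Therefore
\begin{equation}\label{eq:box}
\sum_{Q\in\mathcal Q}\bigl(s(Q)+s(V\cap Q)+s(Q\setminus V)\bigr)\leq Cs(V).
\end{equation}

Let $j(Q)$ be the level of $Q$. We bound $\log Z^\sigma(V)$ from below by \eqref{eq:super} and \eqref{eq:lower}, and from above by Lemma~\ref{lem:cut} and \eqref{eq:upper}. With \eqref{eq:box} this gives
\[
\Bigl|\log Z^\sigma(V)-\sum_{Q\in\mathcal Q}f^\sigma_{j(Q)}|V\cap Q|\Bigr|\leq C\kappa s(V).
\]
Finally, $|f_j^+-f_j^-|\,|Q_j|\leq K\kappa|Q_j|/(2^jL)\leq K\kappa s(Q_j)$ for $j\leq k$. Another use of \eqref{eq:box} completes the proof.
\end{proof}

\subsection{The Peierls estimate}

\begin{prop}\label{prop:peierls}
For sufficiently small $\eta$ the following holds. Let $k\geq-1$, and suppose that $|g_j|\leq K\kappa$ for $0\leq j\leq k$. Then every simple set $\Lambda$ with $|\Lambda|\leq|Q_{k+1}|$ is clean.
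\end{prop}

\begin{proof}
We use induction on $|\Lambda|$, and assume that all simple sets of smaller volume are clean. Cubes are simple, so Proposition~\ref{prop:compare} gives
\begin{equation}\label{eq:ind}
\bigl|\log Z^+(V)-\log Z^-(V)\bigr|\leq C\kappa s(V)\qquad\text{for simple $V$ with }|V|<|\Lambda|.
\end{equation}
The constant here is that of Proposition~\ref{prop:compare}, so it does not change during the induction. Fix $\sigma$ and write $D:=D^\sigma_\Lambda(\omega)$.

\smallskip
\emph{Step 1: contours.} Call a cell \emph{$\sigma$-good} if at most $\eta L^d$ of its sites lie in $D$, and \emph{$(-\sigma)$-good} if at most $\eta L^d$ of its sites lie outside $D$. Cells outside $\Lambda$ are $\sigma$-good. A cell is \emph{correct with sign $\tau$} if it and all adjacent cells are $\tau$-good. Adjacent correct cells have the same sign.

Let $\mathcal B$ be the union of all incorrect cells and the cells adjacent to them. The components of $\mathcal B$ are the \emph{contours}. The cube of side $3L$ around an incorrect cell contains more than $\eta L^d$ sites of both $D$ and $D^{\rm c}$. Each edge lies in at most $3^d$ such cubes. By (I), every contour $\Gamma$ therefore satisfies
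\begin{equation}\label{eq:energy}
e^\sigma_\Gamma(\omega)\geq c\,\eta^{1-1/d}|\Gamma|/L.
\end{equation}

If $U$ is a component of $\Gamma^{\rm c}$, then $U^\partial$ consists of correct cells. By (B) they have a common sign, which we call the sign of $U$. We call $\Gamma$ \emph{outer} if the infinite component has sign $\sigma$.

Let $O$ be the infinite component of $\mathcal B^{\rm c}$. All its cells are $\sigma$-good. We claim that a cell outside $O$ belongs to an outer contour or is separated from infinity by one. Indeed, let $G$ be the component of $O^{\rm c}$ that contains the cell. Then $G$ is finite, $G^\partial\subset\mathcal B$, and $G^\partial$ is connected by (B). So $G^\partial$ lies in a contour $\Gamma\subset G$. The infinite component of $\Gamma^{\rm c}$ is $G^{\rm c}$, whose sign is $\sigma$. This proves the claim.

\smallskip
\emph{Step 2: removing a contour.} Let $\Gamma$ be an outer contour. Let $V_1,\dots,V_r$ be the components of $\Gamma^{\rm c}$ with sign $-\sigma$, and put $V:=\bigcup_iV_i$ and $Y:=(\Gamma\cup V)^{\rm c}$.

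Each $V_i$ is simple, because $\Gamma$ is connected. Each $V_i$ also lies in $\Lambda$. Otherwise the infinite connected set $\Lambda^{\rm c}$ would contain a cell of $V_i^\partial$, but these cells are $(-\sigma)$-good. The cells adjacent to $V_i^\partial$ are $(-\sigma)$-good too, so they lie in $\Lambda$, and $|V_i|<|\Lambda|$. No two of the $V_i$ are adjacent, so their partition functions multiply. Thus \eqref{eq:ind} gives
\begin{equation}\label{eq:flip}
Z^{-\sigma}(V)\leq\e^{C\kappa s(V)}Z^\sigma(V).
\end{equation}

Now fix $\Gamma$ and $V$, and consider the configurations $\omega$ that produce them. For such $\omega$ we have
\[
|\partial D|\geq e^\sigma_Y(\omega)+e^{-\sigma}_V(\omega)+e^\sigma_\Gamma(\omega),\qquad s(Y)+s(V)\leq3^d|\Gamma|/L.
\]
The cells of $Y^\partial$ are $\sigma$-good and those of $V^\partial$ are $(-\sigma)$-good. By \eqref{eq:wall}, \eqref{eq:phi} and \eqref{eq:energy},
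\[
W^\sigma_\Lambda(\omega)\leq W^\sigma_{\Lambda\cap Y}(\Phi^\sigma_Y\omega)\,W^{-\sigma}_V(\Phi^{-\sigma}_V\omega)\,
\exp\Bigl(-\bigl(c\eta^{1-1/d}J-C\kappa\bigr)\frac{|\Gamma|}L\Bigr).
\]
The pair $(\Phi^\sigma_Y\omega,\Phi^{-\sigma}_V\omega)$ determines the states of $\omega$ outside $\Gamma\cup Y^\partial\cup V^\partial$. So it has at most $\e^{C|\Gamma|}$ preimages.

The set $\Gamma\cap\Lambda$ can be left empty or tiled with straight chains, so $Z^\sigma(\Gamma\cap\Lambda)\geq\e^{-C|\Gamma|}$. Together with \eqref{eq:super} and \eqref{eq:flip}, this gives
\[
Z^\sigma(\Lambda\cap Y)Z^{-\sigma}(V)\leq\e^{C\kappa|\Gamma|/L}Z^\sigma(\Lambda).
\]
For given $\Gamma$ there are at most $\e^{C|\Gamma|}$ choices of $V$. Recall that $\kappa=\eta J\geq L$. Summing over $\omega$ and $V$, we obtain for small $\eta$
\[
\P^\sigma_\Lambda(\Gamma\text{ is an outer contour})\leq\exp\Bigl(-\bigl(c\eta^{-1/d}-C\bigr)\frac{\kappa|\Gamma|}L\Bigr)\leq\exp\bigl(-\tfrac c2\eta^{-1/d}|\Gamma|\bigr).
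\]

\smallskip
\emph{Step 3: summation.} Fix a cell $B$. At most $C^n$ connected sets of $n$ cells contain $B$ or separate it from infinity. By Steps 1 and 2,
\[
\P^\sigma_\Lambda(B\text{ is not $\sigma$-good})\leq\sum_{n\geq1}C^n\exp\bigl(-c\eta^{-1/d}n\bigr)\leq\eta
\]
if $\eta$ is small enough. Hence $\E^\sigma_\Lambda|D\cap B|\leq2\eta L^d$, and $\Lambda$ is clean.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:coex}}

Each $g_k$ is a continuous function of $h$. We first check its sign at $h=\pm h_0$, assuming that $Q_k$ is clean at that value of $h$. We use the identity $\log Z^\sigma(Q_k)=H(\xi)+\E\log W^\sigma_{Q_k}(\xi)$ for $\xi$ with law $\P^\sigma_{Q_k}$, and the bound $H(\xi)\leq|Q_k|\log q$.

At $h=h_0$ these give $f_k^-\leq\log q+a_*+h_0/2$, while a tiling by straight chains gives $f_k^+\geq h_0-a_*$. At $h=-h_0$ they give $f_k^+\leq\log q+a_*-h_0/2$, while $f_k^-\geq0$. By the choice of $h_0$,
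\begin{equation}\label{eq:sign}
\pm g_k(\pm h_0)>0\qquad\text{if $Q_k$ is clean at $h=\pm h_0$.}
\end{equation}

We construct nested non-empty intervals $I_k=[\alpha_k,\beta_k]$, starting from $I_{-1}:=[-h_0,h_0]$, such that
\begin{itemize}
\item[(i)] $|g_j|\leq K\kappa$ on $I_k$ for $0\leq j\leq k$;
\item[(ii)] $\beta_k=h_0$ or $g_k(\beta_k)=K\kappa$;
\item[(iii)] $\alpha_k=-h_0$ or $g_k(\alpha_k)=-K\kappa$.
\end{itemize}
Suppose that $I_k$ is given. By Proposition~\ref{prop:peierls}, $Q_{k+1}$ is clean for all $h\in I_k$. If $\beta_k=h_0$, then $g_{k+1}(\beta_k)>0$ by \eqref{eq:sign}. Otherwise $g_{k+1}(\beta_k)\geq K\kappa$ by (ii) and \eqref{eq:double}. In the same way, $g_{k+1}(\alpha_k)<0$, and $g_{k+1}(\alpha_k)\leq-K\kappa$ unless $\alpha_k=-h_0$.

Let $\beta_{k+1}$ be the smallest $h\in I_k$ with $g_{k+1}(h)\geq K\kappa$, or $\beta_k$ if there is none. Let $\alpha_{k+1}$ be the largest $h\in[\alpha_k,\beta_{k+1}]$ with $g_{k+1}(h)\leq-K\kappa$, or $\alpha_k$ if there is none. By continuity, $I_{k+1}$ satisfies (i)--(iii).

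Pick $h_{\rm c}\in\bigcap_kI_k$. At $h=h_{\rm c}$ we have $|g_j|\leq K\kappa$ for all $j$. Both assertions now follow from Propositions~\ref{prop:peierls} and~\ref{prop:compare}. \qed

\subsection{Proof of Theorem~\ref{thm:main}}

Choose $\eta\leq\theta/2$ small enough for Theorem~\ref{thm:coex}, and put $J_0:=L(\eta)/\eta$. Let $J\geq J_0$. The functions $h\mapsto f_k^\sigma(h)$ are convex and converge to $p(J,h)$. Their derivatives are $\E^\sigma_{Q_k}|A|/|Q_k|$. Since every $Q_k$ is clean at $h_{\rm c}$, we have $(f_k^-)'(h_{\rm c})\leq\theta$ and $(f_k^+)'(h_{\rm c})\geq1-\theta$. Hence, for every $t>0$,
\[
f_k^-(h_{\rm c})-f_k^-(h_{\rm c}-t)\leq\theta t,\qquad f_k^+(h_{\rm c}+t)-f_k^+(h_{\rm c})\geq(1-\theta)t.
\]
Letting $k\to\infty$, dividing by $t$ and letting $t\downarrow0$ gives the bounds on the one-sided derivatives. Every $\phi\in[\theta,1-\theta]$ is then a subgradient of $p(J,\cdot)$ at $h_{\rm c}$. So the free energy equals $h_{\rm c}\phi-p(J,h_{\rm c})$ on this interval. \qed

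\end{document}
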